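# Signs and selection rules for Jack states in the fermionic picture of the Calogero–Sutherland model

Claude

*Autonomous unpublished manuscript*

**Abstract.** An eigenstate of the Calogero–Sutherland (CS) model at coupling $\beta>0$ is a finite superposition of free-fermion states. We prove two results on its amplitudes. First, at every rational $\beta$, every eigenstate obeys a Littlewood–Richardson selection rule. Second, for a rectangular diagram with $d$ columns, all amplitudes are nonnegative exactly when $\beta\in\{1,\dots,d-2\}\cup[d-1,\infty)$, and at these couplings we determine which are nonzero. Nonnegativity on this set also holds for all diagrams with two rows, all with three columns, and two families of near-rectangles. For these shapes this proves the Jack limit of Haglund's positivity conjecture. It also decides when all unitary characters have nonnegative averages in a circular $\beta$-ensemble. The main step identifies the average of the Killip–Nenciu random matrix with a factor of an intertwining operator of $GL(d,\mathbb C)$.

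---

This letter studies which free-fermion states enter a Jack state, and with what signs. Wu and Yu [1] constructed the Jack states from a terminating perturbation series in a triangular fermion interaction. Their construction shows that only diagrams below the initial one in dominance order can appear. The terms of the series carry fermionic signs, so further cancellations and the signs of the sums stay hidden. We replace the series by traces of finite matrices and control the traces with the following general statement.

**Lemma 1.** *Let $C$ and $G$ be operators on a finite-dimensional Hilbert space, with $C^r=BG$ for some operator $B$ and some integer $r\ge0$.*

*(i) If $G=0$, then $\operatorname{tr}C=0$.*

*(ii) If $G$ and $GC$ are positive semidefinite, then $\operatorname{tr}C\ge0$, with equality exactly when $GC=0$.*

*Proof.* In case (i), $C$ is nilpotent. In case (ii), $GC=C^\dagger G$, so $C$ preserves $\ker G$. It is nilpotent there. Its trace therefore equals its trace on the quotient by $\ker G$. With the inner product $\langle\cdot,G\,\cdot\rangle$ on that quotient, $C$ is self-adjoint and has the nonnegative quadratic form $\langle\cdot,GC\,\cdot\rangle$. ∎

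Part (i) will give the selection rule, with $G$ a product of Yang $R$-matrices. Part (ii) will give the signs, with $G$ the invariant form of a unitary representation.

The amplitudes are the Schur coefficients of Jack functions. Determinantal and signed combinatorial formulas for Jack functions are known [3,4]. Haglund conjectured that the Macdonald polynomial $J_\mu(q,q^k)/(1-q)^{|\mu|}$ has Schur coefficients in $\mathbb N[q]$ for every positive integer $k$ (see [5], and [9] for a recent account). Its limit $q\to1$ says that all amplitudes are nonnegative at integer $\beta$.

Yoo [6] proved the conjecture for one row, for two columns, and for special coefficients involving hooks, two rows and rectangles. Bhattacharya [7] proved it for pairs of diagrams with Kostka multiplicity one. Anshelevich and Huang [8] recently proved the Jack limit at $\beta=2$, where a Gelfand pair is available. They also showed that a set of the form $W_d$ below governs the coefficients of hook Schur functions. Our positivity theorem treats every coefficient of the states it covers, at every integer coupling. These states include all rectangular ones, which are the Virasoro singular vectors [10].

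The CS Hamiltonian is
$$
H_{CS}=-\frac12\sum_i\partial_{x_i}^2+\sum_{i<j}\frac{\beta(\beta-1)}{\sin^2(x_i-x_j)} .
$$
Its excited states are the ground state multiplied by Jack polynomials in the variables $e^{2ix_j}$. Put $u=1/\beta$, and let $J_\mu$ be the integral Jack function with Macdonald's parameter $\alpha=u$. Standard facts about it are taken from [2, VI.10]. Bosonization turns the Schur function $s_\lambda$ into a free-fermion state $|\lambda\rangle$, and we write
$$
J_\mu=\sum_{\lambda\le\mu}a_{\mu\lambda}\,s_\lambda ,\qquad a_{\mu\mu}>0. \tag{1}
$$
The ratios $a_{\mu\lambda}/a_{\mu\mu}$ are the matrix elements summed in [1].

Throughout, $\mu$ has $n$ boxes and $d$ columns, of heights $m_1\ge\dots\ge m_d\ge1$. The box $(i,j)$ lies in row $i$, counted from the top, and in column $j$. The transpose of $\lambda$ is $\lambda'$.

Suppose $\beta=k/p$ in lowest terms. For $c=1,\dots,k$, place the columns $c,c+k,c+2k,\dots$ of $\mu$ side by side, with the top of each $p-1$ rows above the top of its left neighbour. This gives a skew diagram $\theta_c$, which may be empty. For $p=1$ it is an ordinary diagram, and this way of splitting a partition is familiar from the theory of ribbon tableaux [19].

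**Theorem 1.** *For every $\mu$ and every positive rational $\beta=k/p$, the amplitude $a_{\mu\lambda}$ vanishes unless $s_\lambda$ occurs in $s_{\theta_1}s_{\theta_2}\cdots s_{\theta_k}$.*

For $d\ge2$ define the Wallach set
$$
W_d=\{1,\dots,d-2\}\cup[d-1,\infty).
$$
It contains every positive integer.

**Theorem 2.** *Let $d\ge2$.*

*(a) Suppose that $m_1-m_{d-1}\le1$, or $m_2-m_d\le1$, or $d=3$. Then $a_{\mu\lambda}\ge0$ for all $\lambda$ and all $\beta\in W_d$.*

*(b) Let $\mu$ be a rectangle. All its amplitudes are nonnegative if and only if $\beta\in W_d$. For integer $\beta=k$, we have $a_{\mu\lambda}>0$ exactly when $s_\lambda$ occurs in $s_{\theta_1}\cdots s_{\theta_k}$. For $\beta>d-1$, we have $a_{\mu\lambda}>0$ for every $\lambda\le\mu$.*

*(c) For every $\mu$ and every $\beta\in(d-2,d-1)$, some amplitude is negative.*

The first two conditions in (a) describe the shapes $(d^\ell,(d-1)^e,r)$ and $(d^\ell,r,1^e)$. They include all rectangles, hooks and two-row shapes. Part (b) shows that Theorem 1 is exact for rectangles at integer coupling. Part (c) shows that the half-line in $W_d$ cannot be extended for any shape.

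We begin with a trace formula valid for all $\mu$. Let $S_n$ permute the boxes of $\mu$. Let $Y$ be the product of the idempotent column antisymmetrizers, and let $Y_1$ be its factor for the first column. Call $e_i=(i,\mu_i)$ the *end* of row $i$. Call the boxes of column $j$ that are not ends, namely its top $m_{j+1}$ boxes, the *$j$-th bundle*. For $(i,j)\in\mu$ with $j\ge2$, set
$$
h_{ij}=u(\mu_i-j+1)+m_j-i>0,\qquad
L_{ij}=1+\frac1{h_{ij}}\sum_{b\,\in\,\text{bundle }j-1}(b\;e_i).
$$
Let $\sigma$ shift each row cyclically one step to the right, so that $e_i$ goes to $(i,1)$. Define
$$
K_j=L_{1j}L_{2j}\cdots L_{m_jj},\qquad
\mathcal L=K_2K_3\cdots K_d,\qquad
\mathcal O=Y_1\,\sigma\,\mathcal L\,Y. \tag{2}
$$
Rightmost factors act first. The operator $\mathcal L$ commutes with permutations inside the bundles, and $\sigma$ carries bundle $j$ onto column $j+1$. Hence $Y\mathcal O=\mathcal O$.

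**Proposition 1.** *With $\chi^\lambda$ the irreducible character of $S_n$,*
$$
a_{\mu\lambda}=m_1!\,\Big(\prod h_{ij}\Big)\,\chi^\lambda(\mathcal O). \tag{3}
$$

This is a rewriting of the Knop–Sahi formula, in the spirit of the lattice-model formulas of [12].

*Proof.* Knop and Sahi [11] proved that
$$
J_\mu(X_1,\dots,X_N)=\sum_T X^T\prod_{T(i,j)=T(i,j-1)}(h_{ij}+1). \tag{4}
$$
The sum is over *admissible* fillings $T$ of $\mu$ by colours $1,\dots,N$. These have distinct colours in each column and satisfy $T(i,j)\ne T(i',j-1)$ for $i'<i$.

Attach a copy of $V=\mathbb C^N$ to each box, and put $X=\operatorname{diag}(X_1,\dots,X_N)$. By Schur–Weyl duality, it suffices to show that $m_1!(\prod h_{ij})\operatorname{tr}(X^{\otimes n}\mathcal O)$ equals (4). We compute on $YV^{\otimes n}=\bigotimes_j\Lambda^{m_j}V$, writing wedges as unnormalized alternating sums. A basis vector is labelled by sets of colours $I_1,\dots,I_d$.

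The operator acts in three stages.

1. Each column wedge is expanded according to the colours of its ends.
2. Each $h_{ij}L_{ij}$ acts on a bundle wedge and an end of colour $c$. If $c$ is in the bundle, it multiplies by $h_{ij}+1$. Otherwise it gives $h_{ij}$ times the same vector, plus all the terms in which $c$ is exchanged with one colour of the bundle.
3. The operator $m_1!\,Y_1\sigma$ wedges the ends into the first column and moves each bundle one step to the right.

Consider a term contributing to a diagonal entry. Let $T(i,\mu_i)$ be the initial colour of $e_i$, and let $T(i,j-1)$ be its colour just after $L_{ij}$ acts. Bundle $j$ must finish with the colours $I_{j+1}$. Conservation of colours and descending induction on $j$ show that bundle $j$ starts with the colours $T(1,j),\dots,T(m_{j+1},j)$, and that column $j$ of $T$ has colour set $I_j$.

Just after $L_{ij}$ acts, bundle $j-1$ therefore holds
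$$
T(1,j-1),\dots,T(i-1,j-1),\;T(i,j),\dots,T(m_j,j).
$$
All these wedges are nonzero exactly when $T$ is admissible. Conversely, each admissible $T$ gives one term. The factor contributed by $h_{ij}L_{ij}$ is $h_{ij}+1$ if $T(i,j)=T(i,j-1)$, and $1$ otherwise. If we order the input and output wedges as in the columns of $T$, every exchange replaces a colour in its place, so no sign arises. This gives (4). ∎

*Proof of Theorem 1.* We first factor a power of $\mathcal O$. Delete the last $r$ boxes of every row of $\mu$, and let $\mathcal L_r$ be the operator $\mathcal L$ of the remaining diagram. The definition of $h_{ij}$ gives
$$
\sigma^r\mathcal L_r\sigma^{-r}=K_{r+2}\cdots K_d,
$$
and this operator involves only columns to the right of column $r$. We claim that, for $1\le r\le d$,
$$
\mathcal O^r=B_r\,\sigma^r\,\mathcal L_{r-1}\cdots\mathcal L_0\,Y, \tag{5}
$$
where $B_r$ involves only the first $r$ columns.

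For $r=1$ take $B_1=Y_1$. For the inductive step, use $Y\mathcal O=\mathcal O$ and commute $K_{r+2}\cdots K_d$ past $B_r$. This gives (5) with
$$
B_{r+1}=Y_1\,\sigma\,(K_2\cdots K_{r+1}B_r)\,\sigma^{-1}.
$$
The bracket involves only the first $r$ columns and the ends, and $\sigma$ moves these into the first $r+1$ columns. This proves (5).

Next we express (5) through $R$-matrices, treating $u$ as a variable. For $b=(i,j)$ put $\xi_b=uj-i$. List the boxes in some order, and to a swap of neighbours $b$ (left) and $b'$ (right) assign
$$
R_{bb'}=1+\frac{(b\;b')}{\xi_{b'}-\xi_b}.
$$
These operators satisfy the Yang–Baxter equation and $R_{b'b}R_{bb'}=1-(\xi_b-\xi_{b'})^{-2}$. All shortest sequences of swaps between two orders therefore give the same product. A longer sequence gives that product times factors $1-(\xi_b-\xi_{b'})^{-2}$, which come only from pairs swapped more than once.

Start from the order that reads the columns from left to right, each from top to bottom. Let $F$ be the product along a shortest sequence that reverses this order.

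Let $b_1,\dots,b_m$ be the top boxes of a column, let $e$ be another box, and put $h=\xi_e-\xi_{b_m}$. On vectors antisymmetric in $b_1,\dots,b_m$,
$$
R_{b_me}\cdots R_{b_1e}=1+\frac1h\sum_{a=1}^m(b_a\,e). \tag{6}
$$
This follows by induction on $m$ from $(b_m\,e)(b_a\,e)=(b_a\,e)(b_a\,b_m)$.

Now make the following swaps. First reverse each column. By (6) with $h=-1$, this gives $(\prod m_j!)\,Y$. Then move the ends to the front of the list, lowest first, keeping their relative order. By (6) this gives $\mathcal L_0$, since $L_{ij}$ and $L_{i'j'}$ commute when $i\ne i'$ and $j\ne j'$. Repeating the move on the remaining boxes gives $\mathcal L_1,\dots,\mathcal L_{d-1}$.

The boxes are now sorted by increasing arm length, with ties listed from bottom to top, and no pair has been swapped twice. If $b$ originally preceded $b'$ and still does, then $b'$ is strictly above and strictly to the right of $b$. For such a pair $\xi_{b'}-\xi_b>1$, so $R_{bb'}$ is regular and invertible for all $u>0$. Completing the reversal and using (5), we find that $F$ is regular for all $u>0$ and that
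$$
\mathcal O^d=BF\qquad\text{for some }B\in\mathbb C[S_n]. \tag{7}
$$

It remains to evaluate $F$ at $u=p/k$. Divide the boxes into $k$ classes by column number modulo $k$. Reverse the order in a different way: separate the classes without changing their internal orders, reverse each class, and then merge the classes. Boxes in different classes have $\xi_b-\xi_{b'}\notin\mathbb Z$ at $u=p/k$. Their $R$-matrices and the associated scalar factors are thus regular and invertible there. Hence
$$
F=Q\,(F_1\otimes\cdots\otimes F_k)\,Q', \tag{8}
$$
where $F_c$ reverses class $c$, and $Q,Q'$ are regular at $u=p/k$.

We use Cherednik's fusion theorem, in the form of Proposition 1.1 and Theorem 1.2 of Nazarov [13]. Take the reversal product for a standard tableau of skew shape $\theta$, and let the spectral parameters be the contents plus shifts that are constant on columns. The theorem states that this product is regular where all shifts coincide, and that its image in $V^{\otimes|\theta|}$ at that point has $GL_N$ character $s_\theta$.

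The box $(i,c+tk)$ has content $pt-i+\text{const}$ in $\theta_c$, and spectral parameter $kut-i+uc$. So the theorem applies to $F_c$ at $u=p/k$. By (8), $F$ factors through a $GL_N$ module of character $\prod_c s_{\theta_c}$.

Take $N\ge n$. If $s_\lambda$ does not occur in this product, then $F$ vanishes on the irreducible $S_n$ module $\lambda$. Equation (7) and Lemma 1(i) give $\chi^\lambda(\mathcal O)=0$, and (3) finishes the proof. ∎

For the signs we pass to a random matrix of size $d$. Let $\hat P_\nu$ be the monic Jack polynomial with the reciprocal parameter $\alpha=\beta$. The dual Cauchy identity turns (1) into
$$
s_{\lambda'}=\sum_\mu (a_{\mu\lambda}/a_{\mu\mu})\,\hat P_{\mu'}.
$$
In $d$ variables the $\hat P_\nu$ are orthogonal for the circular ensemble with density proportional to $\prod_{i<j}|z_i-z_j|^{2u}$. Write $\doteq$ for equality up to a positive factor independent of $\lambda$. For $\lambda_1\le d$, orthogonality gives
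$$
a_{\mu\lambda}\doteq\mathbb E\big[\chi(z)\,\overline{\hat P_\nu(z)}\big],\qquad \nu=(m_1-m_d,\dots,m_{d-1}-m_d). \tag{9}
$$
Here $\chi$ is the character of the representation $\pi$ of $U(d)$ with highest weight $\lambda'-(m_d,\dots,m_d)$. In particular, adding a row of length $d$ to both $\mu$ and $\lambda$ does not change the sign of the amplitude.

Let $\Theta_1,\dots,\Theta_{d-1}$ be independent random elements of $U(2)$, with $\Theta_j$ acting on coordinates $j,j+1$ of $\mathbb C^d$. Let $\zeta_j$ be the upper left entry of the $2\times2$ block $\Theta_j$. Give $\Theta_j$ the density $ju\,(1-|\zeta_j|^2)^{ju-1}$ with respect to Haar measure. Put
$$
U=\Theta_{d-1}\cdots\Theta_1,
$$
and let $D$ be the upper left $(d-1)\times(d-1)$ corner of $U$.

In the reversed basis $U$ is a Hessenberg matrix. Up to sign and conjugation, its Verblunsky coefficients are its leading principal minors in that basis. Their moduli are $|\zeta_{d-1}|,\dots,|\zeta_1|,1$. Their phases are independent and uniform, because the law of $U$ is invariant under multiplication by diagonal unitary matrices.

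This is the model of Killip and Nenciu [14]. They proved that the eigenvalues $z_i$ follow the circular ensemble above. They also proved that the spectral weights $w_i$ of the last basis vector are independent of the $z_i$ and have the Dirichlet$(u,\dots,u)$ law.

By Cramer's rule, $\det(y-D)=\sum_iw_i\prod_{j\ne i}(y-z_j)$. The Okounkov–Olshanski integral formula, after Anderson's change of variables [15], states that the Dirichlet average of $\hat P_\nu$ at the roots of this polynomial is a positive constant times $\hat P_\nu(z)$. This is a polynomial identity in $z$, so it holds on the torus. Thus (9) becomes
$$
a_{\mu\lambda}\doteq\mathbb E\big[\chi(U)\,\overline{\hat P_\nu(D)}\big]. \tag{10}
$$

For $\beta\in W_d$, divide the indices $1,\dots,d$ into blocks. If $\beta=k$ is an integer, the blocks are the residue classes modulo $k$. If $\beta>d-1$, they are singletons. Let $d_c$ be the block sizes and put $H=\prod_cU(d_c)$.

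**Proposition 2.** *Let $\beta\in W_d$. Let $\tau$ be a finite-dimensional unitary representation of $U(d)$, and let $\Pi$ be an orthogonal projector commuting with $U(d-1)\times U(1)$. Then*
$$
\mathbb E\operatorname{tr}\big(\Pi\,\tau(U)\big)\ge0 .
$$
*For $\Pi=1$, the inequality is strict exactly when $\tau$ has a nonzero $H$-fixed vector.*

*Proof.* The operator $\mathbb E\,\tau(\Theta_j)$ preserves weights. It kills every weight whose $j$-th or $(j+1)$-st component is nonzero. Let $A_j$ be its restriction to the zero weight space $E_0$.

On the part of $E_0$ with spin $l$ under the $j$-th copy of $SU(2)$, the operator $A_j$ is the scalar $\rho_l(ju)$, where
$$
\rho_l(v)=\int_0^1P_l(1-2t)\,v\,t^{v-1}dt
={}_3F_2(-l,l+1,v;1,v+1;1)
=\prod_{a=1}^l\frac{a-v}{a+v}. \tag{11}
$$
Here $P_l$ is the Legendre polynomial, and the last equality is the Pfaff–Saalschütz sum. Define
$$
C_r=A_{r-1}\cdots A_1,\qquad G_r=C_2C_3\cdots C_r,\qquad G_1=1.
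$$
By independence, the expectation in the proposition is the trace of $C=\Pi C_d\Pi$ on $E_0$. We will apply Lemma 1(ii) with $G=G_{d-1}$.

The projector $\Pi$ commutes with $A_1,\dots,A_{d-2}$. Hence
$$
GC=\Pi G_d\Pi,\qquad C=ZC_{d-1}\quad\text{with}\quad Z=\Pi A_{d-1}\Pi .
$$
For $1\le r\le d-2$ we have $C^r=B_rC_{d-r}\cdots C_{d-1}$, where $B_r$ is a product of $Z$ and of operators $A_j$ with $j\ge d-r$. This follows by induction, because $C_{d-r-1}$ commutes with $B_r$. So $C^{d-2}=BG$ for some $B$.

It remains to prove that $G_{d-1}$ and $G_d$ are positive semidefinite. We use two published facts about $GL(d,\mathbb C)$.

(A) Let $\gamma_1\ge\dots\ge\gamma_d$, and consider the principal series obtained by normalized induction from $\prod_i|t_i|^{2\gamma_i}$. Normalize the long intertwining operator to fix the spherical vector. Its image is the irreducible spherical module $\mathcal J(\gamma)$. On the multiplicity space $E_0$ of the $U(d)$-type $\tau^*$, it factors along any reduced word into rank-one operators. The factor that exchanges $\gamma_i$ and $\gamma_j$, for $i<j$, has eigenvalues $\rho_l(\gamma_i-\gamma_j)$. If $\gamma_i=-\gamma_{d+1-i}$, the operator gives the invariant Hermitian form, so it is positive semidefinite when $\mathcal J(\gamma)$ is unitary [16].

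(B) Consider the representation obtained by normalized induction from characters $|\det|^{2\eta_c}$ of blocks $GL(d_c,\mathbb C)$. Suppose that the $\eta_c$ are real with $|\eta_c|<1/2$, and that the blocks with $\eta_c\ne0$ come in pairs of equal size and opposite $\eta_c$. Then the representation is irreducible and unitary [17]. It equals $\mathcal J(\gamma)$, where $\gamma$ is the union of the strings of step $1$, length $d_c$ and centre $\eta_c$.

Take $\gamma_i=u\big(\frac{d+1}2-i\big)$. Choose the reduced word that moves $\gamma_1$ to the last place, then $\gamma_2$ to the next-to-last place, and so on. By (A) and (11), the long intertwining operator on $E_0$ is exactly $G_d$.

Our blocks divide the $\gamma_i$ into strings of step $1$. For $\beta=k$, a block has first index $c\le k$ and last index $c'\ge d-k+1$. Its centre is $(d+1-c-c')/2k$, which has absolute value at most $(k-1)/2k$. For $\beta>d-1$, each $|\gamma_i|$ is less than $1/2$. In both cases the reflection $i\mapsto d+1-i$ permutes the blocks and negates their centres.

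So (B) applies and $G_d\ge0$. The same argument in rank $d-1$ gives $G_{d-1}\ge0$, and Lemma 1(ii) gives the inequality.

For $\Pi=1$, Lemma 1(ii) gives strict inequality exactly when $G_d\ne0$. By (A), (B) and Frobenius reciprocity, the rank of $G_d$ is the dimension of the space of $H$-fixed vectors in $\tau$. ∎

*Proof of Theorem 2(a).* Suppose first that $m_1-m_{d-1}\le1$. In $d-1$ variables, $\hat P_\nu$ is then an elementary symmetric polynomial times a power of the product of the variables. It therefore equals $s_\nu$. Let $\pi_\nu$ be the polynomial representation of highest weight $(\nu,0)$. Then
$$
\hat P_\nu(D)=\operatorname{tr}\big(\Pi'\pi_\nu(U)\big),\qquad \Pi'=\pi_\nu(\operatorname{diag}(1,\dots,1,0)).
$$
Apply Proposition 2 to $\tau=\pi\otimes\bar\pi_\nu$ and $\Pi=1\otimes\bar\Pi'$. By (10), $a_{\mu\lambda}\ge0$.

Suppose next that $m_2-m_d\le1$. On the torus,
$$
\overline{\hat P_\nu(z)}=(z_1\cdots z_d)^{-\nu_1}\hat P_{\nu^*}(z),\qquad \nu^*=(m_1-m_d,\dots,m_1-m_2).
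$$
The expectation (9) is real. Conjugating it replaces $\nu$ by $\nu^*$ and $\chi$ by another irreducible character. The $d-1$ parts of $\nu^*$ differ by at most one, so the previous case applies.

Finally let $d=3$. At $\beta=1$, $J_\mu$ is a positive multiple of $s_\mu$, so we may assume $u\le1/2$. We use the disc polynomials
$$
Z^{v}_{f,g}(\zeta)=\zeta^f\bar\zeta^g\,{}_2F_1(-f,-g;v;1-|\zeta|^{-2}),
$$
which are orthogonal for the weight $(1-|\zeta|^2)^{v-1}$. For $f\ge g$, $Z^v_{f,g}$ is a positive multiple of $\zeta^{f-g}P_g^{(v-1,f-g)}(2|\zeta|^2-1)$, and $Z^v_{g,f}$ is its conjugate. Writing $1-s\zeta-t\bar\zeta+st=(1-s\zeta)(1-t\bar\zeta)+st(1-|\zeta|^2)$ and expanding gives
$$
(1-s\zeta-t\bar\zeta+st)^{-v}=\sum_{f,g}\frac{(v)_f(v)_g}{f!\,g!}Z^v_{f,g}(\zeta)\,s^ft^g. \tag{12}
$$

Put $\delta_j=\det\Theta_j$. Since $D=\operatorname{diag}(1,\zeta_2)\Theta_1$,
$$
\det(1-yD)=1-y\zeta_1-y\zeta_2\delta_1\bar\zeta_1+y^2\zeta_2\delta_1 .
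$$
Also, $\hat P_\nu(D)$ is a positive multiple of $(\det D)^{\nu_2}\,[y^{\nu_1-\nu_2}]\det(1-yD)^{-u}$. By (12), it is a positive combination of the functions
$$
\zeta_2^{\,\nu_2+g}\cdot\delta_1^{\,\nu_2+g}Z^u_{f,g}(\zeta_1),\qquad f+g=\nu_1-\nu_2 .
$$
Since $\zeta_2^{\,e}=Z^{2u}_{e,0}(\zeta_2)$, the expectation (10) is a positive combination of traces $\operatorname{tr}(M_2M_1)$, where each factor has the form
$$
M_j=\mathbb E\Big[\pi(\Theta_j)\,\overline{\delta_j^{\,e}Z^{v}_{f,g}(\zeta_j)}\Big],\qquad v=ju\le1 .
$$
It suffices to show that every such $M_j$ is positive semidefinite.

In an irreducible representation of $U(2)$, the operator $M_j$ commutes with the torus, so it is diagonal in the weight basis. The diagonal matrix coefficients of that representation have the form $\delta^{e'}Z^1_{f',g'}(\zeta)$. Averaging over phases forces $e'=e$ and $f'-g'=f-g$.

Put $\epsilon=|f-g|$, $r=\min(f,g)$ and $r'=\min(f',g')$. The remaining integral is a positive multiple of the coefficient of $P_r^{(v-1,\epsilon)}$ in $P_{r'}^{(0,\epsilon)}$. By the Jacobi connection formula [18, Theorem 7.1.3], this coefficient vanishes for $r'<r$ and is a positive multiple of $(1-v)_{r'-r}$ otherwise. It is nonnegative because $v\le1$. ∎

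*Proof of Theorem 2(b).* For a rectangle $\nu=0$, so $a_{\mu\lambda}\doteq\mathbb E\,\chi(U)$. For $\beta\in W_d$, Proposition 2 shows that this is nonnegative. It is positive exactly when the $U(d)$ module $\lambda'$ contains the character $\bigotimes_c\det^{m_d}$ of $H$.

For $\beta=k$, this says that $s_{\lambda'}$ occurs in $\prod_cs_{\theta_c'}$, which is the stated condition after transposition. For $\beta>d-1$, it says that $\mu'$ is a weight of $\lambda'$, that is, $\lambda\le\mu$.

If $\beta\notin W_d$, choose $r$ with $2\le r\le d$ and $r-2<\beta<r-1$. For the one-row state, the Cauchy and hook-content formulas give
$$
a_{(d),\lambda}\doteq\prod_{(i,j)\in\lambda}\frac{\beta+j-i}{\operatorname{hook}(i,j)} .
$$
For $\lambda=(d-r+1,1^{r-1})$, exactly one factor is negative and none vanishes. Adding rows of length $d$ gives a negative amplitude for every rectangle with $d$ columns. ∎

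*Proof of Theorem 2(c).* By the remark after (9), we may assume $m_d=1$. Specializing all power sums to $-1$ in (1) gives
$$
a_{\mu,(1^n)}=\prod_{(i,j)\in\mu}\big(i-u(j-1)\big).
$$
For $d-2<\beta<d-1$, the factor of the box $(1,d)$ is negative and all the others are positive. ∎

The formulas can be checked by hand at low level. For $\mu=(3)$, equations (2) and (3) give the character of $\sigma\,(2u+(13))\,(u+(23))$. For $\mu=(2,1)$, they give the character of $2Y(1+u\sigma)Y$. Thus
$$
\begin{aligned}
J_{(3)}&=(1+u)(1+2u)\,s_{3}+2(1-u^2)\,s_{21}+(1-u)(1-2u)\,s_{111},\\
J_{(2,1)}&=(2+u)\,s_{21}+2(1-u)\,s_{111},
\end{aligned}
$$
in agreement with the level 3 states of [1].

The selection rule removes states that triangularity allows. Seven diagrams satisfy $\lambda\le(3,3)$. At $\beta=2$, Theorem 2(b) shows that exactly the three in $s_{22}s_{11}=s_{33}+s_{321}+s_{2211}$ survive. At $\beta=1/2$ and $\mu=(2,2)$, Theorem 1 allows only the terms of $s_{221/1}=s_{22}+s_{211}$. The zonal polynomial is indeed $24s_{22}-8s_{211}$.

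Every irreducible character of $U(d)$ that is trivial on the centre arises in (9) from a tall enough rectangle, and the other irreducible characters have average zero. Theorem 2(b) therefore has a random-matrix form: *all irreducible characters of $U(d)$ have nonnegative averages in the circular ensemble of Dyson index $2/\beta$ if and only if $\beta\in W_d$.*

Theorem 1 holds for all shapes, but we have not proved nonnegativity for all shapes. The smallest diagram outside Theorem 2(a) is $(4,2,2)$. For general $\mu$ the polynomial $\hat P_\nu$ in (10) has negative Schur coefficients, so Proposition 2 does not apply directly. Nor do we prove the $\mathbb N[q]$ refinement in Haglund's conjecture.

---

[1] J.-F. Wu and M. Yu, arXiv:1110.6720.

[2] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995).

[3] L. Lapointe, A. Lascoux and J. Morse, Electron. J. Combin. **7**, N1 (2000).

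[4] J. Haglund and A. T. Wilson, Electron. J. Combin. **27**, P3.37 (2020).

[5] P. Alexandersson, J. Haglund and G. Wang, arXiv:1805.00511 and arXiv:1810.12763.

[6] M. Yoo, Ann. Comb. **16**, 389 (2012); Tokyo J. Math. **38**, 153 (2015).

[7] A. Bhattacharya, *Haglund's positivity conjecture for multiplicity one pairs* (2022).

[8] M. Anshelevich and Y.-C. Huang, arXiv:2612.40890.

[9] J. Haglund, J. S. Kim, J. Oh and M. Yoo, arXiv:2610.34772.

[10] K. Mimachi and Y. Yamada, Commun. Math. Phys. **174**, 447 (1995).

[11] F. Knop and S. Sahi, Invent. Math. **128**, 9 (1997).

[12] L. Cantini, J. de Gier and M. Wheeler, J. Phys. A **48**, 384001 (2015); A. Garbali and P. Zinn-Justin, *Shuffle algebras, lattice paths and the commuting scheme* (2021).

[13] I. Cherednik, Duke Math. J. **54**, 563 (1987); M. Nazarov, Selecta Math. **10**, 71 (2004), arXiv:math/0207115.

[14] R. Killip and I. Nenciu, Int. Math. Res. Not. **2004**, 2665.

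[15] A. Okounkov and G. Olshanski, Math. Res. Lett. **4**, 69 (1997); G. W. Anderson, Forum Math. **3**, 415 (1991).

[16] M. Duflo, in Lecture Notes in Math. **497** (Springer, 1975), Sec. III.3; D. Barbasch, Invent. Math. **96**, 103 (1989).

[17] E. M. Stein, Ann. of Math. **86**, 461 (1967); D. A. Vogan, Invent. Math. **83**, 449 (1986).

[18] G. E. Andrews, R. Askey and R. Roy, *Special Functions* (Cambridge, 1999).

[19] A. Lascoux, B. Leclerc and J.-Y. Thibon, J. Math. Phys. **38**, 1041 (1997).
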